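\documentclass[10pt]{article}

\title{Global Leray solutions and magnetic helicity conservation for the three-dimensional generalized Navier-Stokes-Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\mathsf{p}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
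\maketitle

\begin{abstract}
We study the incompressible Navier-Stokes-Maxwell equations in $\R^3$ with the usual Ohm's law and the dissipation $(-\Delta)^\alpha$. For every $\alpha>1$ and arbitrary initial data of finite energy, we construct a global weak solution satisfying the energy inequality. Global solutions with general large data were previously known only for $\alpha\geq\frac32$. The main step is the strong compactness of the magnetic field, which we obtain without propagating any regularity and without an $L^\infty$ bound on the velocity. We transport the defect measure of the electromagnetic field along light rays and use the fluid equation to show that it cannot grow from zero. The solutions conserve magnetic helicity in the limit of infinite conductivity. The endpoint $\alpha=1$ remains open; we reduce it to a bound on the approximate velocities in $L^2_tH^s_x$ for some $s>1$.
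\end{abstract}

\noindent\textbf{Keywords:} Navier-Stokes-Maxwell, Leray solutions, Lorentz force, H-measures, capacity, magnetic helicity.

\noindent\textbf{Mathematics Subject Classification:} 35Q35, 35Q61, 35D30, 76D03, 76W05.

\allowdisplaybreaks

\section{Introduction}

\subsection{The systems}

We consider in $(0,\infty)\times\R^3$ the generalized Navier-Stokes-Maxwell equations
\begin{equation}\label{NSM}\tag{NSM}
\left\{
\begin{aligned}
\partial_t v+v\cdot\nabla v+\nabla\pi&=-\nu(-\Delta)^\alpha v+j\times B,\\
\frac1c\partial_tE-\nabla\times B&=-j,\\
\frac1c\partial_tB+\nabla\times E&=0,\\
\sigma(cE+v\times B)&=j,\\
\dv v=\dv B&=0.
\end{aligned}
\right.
\end{equation}
They describe a conducting fluid with velocity $v$ and pressure $\pi$, which carries a current $j$ in an electromagnetic field $(E,B)$. The viscosity $\nu$, the conductivity $\sigma$ and the speed of light $c$ are positive constants. We write $\Lambda:=(-\Delta)^{1/2}$ and $\Gamma:=(v,E,B)$. Initial data $\Gamma_0=(v_0,E_0,B_0)$ are always assumed to satisfy $\dv v_0=\dv B_0=0$.

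By a \emph{Leray solution} we mean a triple $\Gamma$ with $\Gamma(0)=\Gamma_0$ and
\[
v\in C_{\rm weak}([0,\infty);L^2),\qquad (E,B)\in C([0,\infty);L^2),\qquad \Lambda^\alpha v,\ j\in L^2(0,\infty;L^2),
\]
which solves \eqref{NSM} in the sense of distributions (with divergence-free test fields in the first equation) and satisfies for every $t\geq0$
\begin{equation}\label{energy}
\|\Gamma(t)\|_{L^2}^2+2\int_0^t\nu\|\Lambda^\alpha v\|_{L^2}^2+\frac1\sigma\|j\|_{L^2}^2\,dt'\leq\|\Gamma_0\|_{L^2}^2.
\end{equation}

For $\alpha\leq\frac32$ and $\epsilon>0$ we also use the system in which the first line of \eqref{NSM} is replaced by
\begin{equation}\label{NSMe}\tag{NSM$_\epsilon$}
\partial_t v+v\cdot\nabla v+\nabla\pi=-\cD v+j\times B,\qquad \cD:=\nu\Lambda^{2\alpha}+\epsilon\Delta^2.
\end{equation}
A distributional solution of this system on $[0,T]$ is called \emph{regular} if $\Gamma\in C([0,T];L^2)$ and $v\in L^2(0,T;H^2)$. Regular solutions exist globally for all $L^2$ data, see Section \ref{sec:exist}.

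\subsection{The state of the art}

\textbf{A. The case $\alpha=1$.} Whether Leray's theorem \cite{Leray} extends to \eqref{NSM} is a central question for this system; see \cite{AG,ASR,Masmoudi} and the recent account in \cite{HIS}. Inequality \eqref{energy} gives a meaning to every term. However, it provides only weak compactness for both factors of the Lorentz force $j\times B$.

The known results obtain compactness from additional regularity. In two dimensions, Masmoudi \cite{Masmoudi} proved global well-posedness for $(E_0,B_0)\in H^s$ with $s>0$. In three dimensions, Ibrahim and Keraani \cite{IK} and Germain, Ibrahim and Masmoudi \cite{GIM} treated small data of critical regularity; see also \cite{HIS}. Ars\'enio and Gallagher \cite{AG} constructed global weak solutions of finite energy when $(E_0,B_0)$ is small in $\dot H^s$ with $s\in[\frac12,\frac32)$. Ars\'enio, Hassainia and Houamed \cite{AHH} treated a class of axisymmetric data for large $c$. For general data, Ars\'enio and Saint-Raymond \cite{ASR} introduced dissipative solutions to systems of this type, in which the momentum equation is replaced by a stability inequality. A one-dimensional compressible model was solved in the energy class by Yu \cite{Yu1}.

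\textbf{B. The case $\alpha>1$.} Kang, Lee and Nguyen \cite{KLN1} proved global well-posedness in $\R^3$ for $\alpha=\frac32$ and data in $L^2\times H^s\times H^s$ with $s\in(0,\frac32)$, and noted that their proof extends to $\alpha>\frac32$. They deduced that magnetic helicity is conserved as $\sigma\to\infty$. In \cite{KLN2}, which is the starting point of this work, they included the Hall effect and obtained global solutions for small data. Their helicity theorem for that system is conditional on the existence of large global solutions. For $1<\alpha<\frac32$, we know of no earlier global existence result for \eqref{NSM} with general large data, even smooth ones.

\textbf{C. The obstruction below $\alpha=\frac32$.} Suppose that the velocity is prescribed. Yu \cite{Yu2} showed on the three-dimensional torus that the Maxwell equations with Ohm's law are stable under weak convergence of $v$ in $L^2_tH^s_x$ if $s>\frac32$, and that this fails at $s=\frac32$. In his example the velocities and the initial fields tend to zero and the currents stay bounded in $L^2_{t,x}$, but the Lorentz forces converge to a nonzero measure carried by a light ray. Thus, for $\alpha\leq\frac32$, compactness does not follow from the Maxwell equations, Ohm's law and the bounds in \eqref{energy}. The reaction of the field on the fluid has to be used.

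\subsection{Main results}

We prove the following three results:
\begin{enumerate}
\item the existence of Leray solutions for all $\alpha>1$ and all $L^2$ data (Theorem \ref{thm:exist});
\item the compactness of the magnetic field and the convergence of the Lorentz force (Theorem \ref{thm:comp});
\item the conservation of magnetic helicity as $\sigma\to\infty$ (Theorem \ref{thm:hel}).
\end{enumerate}

\subsubsection{Global existence and compactness}

\begin{theorem}[Global Leray solutions]\label{thm:exist}
Let $\alpha>1$ and $c,\nu,\sigma>0$. For every $\Gamma_0\in L^2(\R^3)$ with $\dv v_0=\dv B_0=0$, the system \eqref{NSM} has a global Leray solution.
\end{theorem}

\begin{theorem}[Compactness of the magnetic field]\label{thm:comp}
Let $1\leq\alpha\leq s\leq\frac32$ with $s>1$, let $T\in(0,\infty)$, and let $\epsilon_n\in(0,1]$ tend to zero. Let $\Gamma^n$ be regular solutions of \eqref{NSMe} on $[0,T]$ with $\epsilon=\epsilon_n$ and $\Gamma^n(0)\to\Gamma_0$ in $L^2$. Assume that
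\begin{equation}\label{A}\tag{A}
\sup_n\|v^n\|_{L^2(0,T;H^s)}<\infty,
\end{equation}
which is automatic if $s=\alpha$. Then a subsequence converges in $C_{\rm weak}([0,T];L^2)$ to a Leray solution $\Gamma$ of \eqref{NSM} on $[0,T]$. Moreover,
\[
B^n\to B\quad\text{in }C([0,T];L^2_{\rm loc})\qquad\text{and}\qquad j^n\times B^n\to j\times B\quad\text{in the sense of distributions}.
\]
\end{theorem}

\begin{remark}
Some comments on the scope of these theorems are in order.
\begin{enumerate}
\item Theorem \ref{thm:exist} requires no smallness, symmetry or additional regularity. It includes the range $1<\alpha<\frac54$, in which the energy is supercritical already for the fluid equations. The case $\alpha>\frac32$ is elementary.
\item We do not prove existence for $\alpha=1$. In that case Theorem \ref{thm:comp} shows that \eqref{A} for any single $s>1$ would suffice, whereas $s>\frac32$ is needed for prescribed velocities \cite{Yu2}.
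\item We make no claim about uniqueness, or about the solenoidal and Hall versions of Ohm's law.
\end{enumerate}
\end{remark}

\subsubsection{Magnetic helicity conservation}

For a divergence-free $B\in L^2\cap\dot H^{-1}$, let $A:=\nabla\times(-\Delta)^{-1}B$ and $\mathcal H(B):=\int_{\R^3}A\cdot B\,dx$. Once global solutions are available, the computation of \cite{KLN1,KLN2} applies for all $\alpha>1$.

\begin{theorem}[Magnetic helicity]\label{thm:hel}
Let $\alpha>1$ and $c,\nu>0$. For $\sigma>0$, let $\Gamma^\sigma$ be a Leray solution with data $\Gamma_0^\sigma\in L^2$ such that $B_0^\sigma\in\dot H^{-1}$. Then for all $t\geq0$ we have $B^\sigma(t)\in\dot H^{-1}$ and
\[
|\mathcal H(B^\sigma(t))-\mathcal H(B_0^\sigma)|\leq(2t/\sigma)^{\frac12}\|\Gamma_0^\sigma\|_{L^2}^2.
\]
If $\Gamma_0^\sigma$ is bounded in $L^2$ and $B_0^\sigma\to B_0$ in $\dot H^{-1}$ as $\sigma\to\infty$, then $\mathcal H(B^\sigma(t))\to\mathcal H(B_0)$ locally uniformly in $t$.
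\end{theorem}

Section \ref{sec:stra} describes the method and fixes the notation. Sections \ref{sec:exist}, \ref{sec:comp} and \ref{sec:hel} contain the proofs of the three theorems. Three independent lemmas are proved in Section \ref{sec:app}.

\section{Strategy of proofs}\label{sec:stra}

The main task is Theorem \ref{thm:comp}. A function in $H^s(\R^3)$ can be infinite on a set of dimension
\[
\beta:=3-2s\in[0,1).
\]
The proof rests on the inequality $\beta<1$: on sets of such small dimension, waves travelling in different directions almost never meet.

$\bullet$ The lack of compactness is described by an H-measure $\mu$ in the sense of Tartar \cite{Tartar} and G\'erard \cite{Gerard}, which depends on $(t,x)$ and on a direction $\omega\in\Sp$. It satisfies
\[
\partial_t\mu+\omega\cdot\nabla_x\mu=g\mu,\qquad\mu|_{t=0}=0,
\]
for some $g\in L^2(\mu)$. Hence $\mu$ can only live on rays along which $g$ is not integrable. The $\omega$-component of the defect of the Lorentz force is $-\frac12g\mu$.

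$\bullet$ We prove that $|g|\leq C(1+v^*)$ outside a set of zero capacity, where $v^*$ is a maximal function of the \emph{limit} velocity. The high frequencies of $v^n$ matter only where the electromagnetic energy is concentrated. We select these regions by a stopping time, and there we test the fluid equation with the high frequencies of $v^n$. This bounds the current by the local size of the field. A bilinear estimate then shows that only nearly parallel waves contribute in each region.

$\bullet$ We divide the rays according to whether a $\beta$-dimensional potential of $\mu$ is finite. Along almost all rays of the first kind, $v^*$ is integrable and Gronwall's inequality applies. Rays of the second kind almost never cross, so the forces they exert cannot cancel. These forces are too concentrated to be balanced in the fluid equation, and therefore they vanish.

Several tools are classical. The bilinear estimate is the usual $L^2$ transversality argument, see for instance \cite{KM}. The trace inequalities belong to potential theory \cite{AH}. The averaging over rays follows Kaufman's proof of the projection theorem \cite{Kaufman}. Lemma \ref{lem:force} is a version, for divergence-free test fields, of the principle that a measure in a negative Sobolev space does not charge sets of zero capacity \cite{GR}. The test fields in the energy argument play a role similar to that of solenoidal truncations \cite{BDS}.

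\textbf{Notation.} The substitution $\Gamma(t,x)=c\,\tilde\Gamma(\sigma c^2t,\sigma cx)$ reduces both systems to $c=\sigma=1$, with $\nu$ and $\epsilon$ multiplied by constants. We assume this normalization except in Section \ref{sec:hel}.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\iint$ for the Lebesgue integral over $(0,T)\times\R^3$, $\PP$ for the Leray projection, $\BB(z,r)$ for a closed Euclidean ball, and $\langle x\rangle:=(1+|x|^2)^{1/2}$. Dot and tensor products of complex vectors are bilinear, while $\langle\cdot,\cdot\rangle$ is the Hermitian product of $L^2(\R^3)$. For a function $a$ on $\Sp$, $a(D)$ is the multiplier with symbol $a(\xi/|\xi|)$. We fix a smooth nonincreasing function $\Theta$ with $\Theta=1$ on $[0,1]$ and $\Theta=0$ on $[2,\infty]$.

We use Littlewood-Paley operators $\Delta_k$, $k\geq0$, with smooth real radial symbols and $\sum_k\Delta_k^2={\rm Id}$. The symbol of $\Delta_0$ is supported in $|\xi|\leq2$. For $k\geq1$, that of $\Delta_k$ is the dilate by $2^k$ of a fixed function supported in $\frac12\leq|\xi|\leq2$. We set
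\[
S_l:=\sum_{k\leq l}\Delta_k^2,\qquad u^*:=\sup_l|S_lu|,\qquad\varphi_k(x):=\langle2^kx\rangle^{-4},\qquad\cK:=\sum_{k\geq0}2^{\beta k}\varphi_k.
\]
Then $\varphi_{k+1}\leq\varphi_k$ and $|\nabla\varphi_k|\leq C2^k\varphi_k$. If $e$ is a finite nonnegative measure on $\R^3$ and $Q$ ranges over the dyadic cubes of side $2^{-k}$, then
\begin{equation}\label{cubes}
e(Q)\leq C\inf_Q\varphi_k*e\qquad\text{and}\qquad\sum_Q\sup_Q\varphi_k*e\leq Ce(\R^3).
\end{equation}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

In this section we construct regular solutions and deduce Theorem \ref{thm:exist} from Theorem \ref{thm:comp}.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\cD=\nu\Lambda^{2\alpha}+\epsilon\Delta^2$. In the first two steps we treat two cases together: either $1\leq\alpha\leq\frac32$, $\epsilon>0$ and $r:=2$, or $\alpha>\frac32$, $\epsilon=0$ and $r:=\alpha$. In both cases $H^r\subset L^\infty$ and $L^1\subset H^{-r}$.

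\textbf{Step 1: The energy equality.} Consider a solution with $\Gamma\in C([0,T];L^2)$ and $v\in L^2(0,T;H^r)$. Then $j\in L^2_{t,x}$, and mollifying the Maxwell equations gives Poynting's identity
\begin{equation}\label{poynting}
\partial_t(|E|^2+|B|^2)+2\dv(E\times B)=-2j\cdot E.
\end{equation}
Both $v\cdot\nabla v$ and $j\times B$ belong to $L^2_tL^1_x$. Hence $\partial_tv\in L^2_tH^{-r}_x$, and $v$ is an admissible test field. Since $(j\times B)\cdot v=j\cdot E-|j|^2$, we obtain
\begin{equation}\label{energy-e}
\|\Gamma(t)\|_2^2+2\int_0^t\|\cD^{\frac12}v\|_2^2+\|j\|_2^2\,dt'=\|\Gamma(0)\|_2^2.
\end{equation}

\textbf{Step 2: Existence when the velocity is bounded.} Let $\mathcal T_k$ be the Fourier truncation to $|\xi|\leq k$. Keep the Maxwell equations and Ohm's law, and replace the fluid equation by
\[
\partial_tv^k+\cD v^k=\mathcal T_k\PP(j^k\times B^k-v^k\cdot\nabla v^k),\qquad v^k(0)=\mathcal T_kv_0.
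\]
On $\mathcal T_k\PP L^2\times L^2\times\PP L^2$ this is a locally Lipschitz perturbation of a linear system generating a unitary group. Its mild solution satisfies \eqref{energy-e} and is therefore global.

On every bounded time interval, $v^k$ is bounded in $L^2_tH^r_x$ and $\partial_tv^k$ is bounded in $L^2_tH^{-r}_x$. By the Aubin-Lions lemma, a subsequence converges to some $v\in L^2_tH^r_x$, both in $L^2_tL^\infty_{{\rm loc},x}$ and in $C_{\rm weak}([0,T];L^2)$. As $v\in L^2_tL^\infty_x$, the linear Maxwell system with current $j=E+v\times B$ and data $(E_0,B_0)$ has a solution $F=(E,B)\in C_tL^2_x$. With $F^k=(E^k,B^k)$,
\[
\|(F^k-F)(t)\|_2\leq\int_0^t(1+\|v^k\|_\infty)\|F^k-F\|_2+\|(v^k-v)\times B\|_2\,dt'.
\]
The set $B([0,T])$ is compact in $L^2$, so it is uniformly small outside a large ball. Thus $(v^k-v)\times B\to0$ in $L^2_{t,x}$. Gronwall's inequality gives $F^k\to F$ in $C_tL^2_x$, and then $j^k\to j$ in $L^2_{t,x}$. We can now pass to the limit in every term. Finally, $v\in C_tL^2_x$ because $v\in L^2_tH^r_x$ and $\partial_tv\in L^2_tH^{-r}_x$.

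\textbf{Step 3: Conclusion.} For $\alpha>\frac32$ the proof is complete. For $1<\alpha\leq\frac32$, Step 2 gives global regular solutions of \eqref{NSMe} with $\epsilon=\frac1n$ and data $\Gamma_0$. By \eqref{energy-e} they satisfy \eqref{A} with $s=\alpha$. We apply Theorem \ref{thm:comp} for $T=1,2,\dots$ and take a diagonal subsequence.
\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}

In this section, constants may depend on $T,\alpha,s,\nu$ and on the bounds in \eqref{A} and \eqref{energy-e}, but never on $n$. Subsequences are not relabeled.

\begin{proof}[Proof of Theorem \ref{thm:comp}] There are six steps.

\textbf{Step 1: Weak limits.} By \eqref{energy-e}, $\partial_t\Gamma^n$ is bounded in $L^2_tH^{-2}_x$ and $j^n\times B^n$ is bounded in $L^2_tL^1_x$. We may therefore assume that
\begin{gather*}
\Gamma^n\to\Gamma\ \text{ in }C_{\rm weak}([0,T];L^2),\qquad v^n\to v\ \text{ in }L^2_tL^2_{{\rm loc},x}\text{ and weakly in }L^2_tH^s_x,\\
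j^n\rightharpoonup j\ \text{ in }L^2_{t,x},\qquad j^n\times B^n\overset{*}{\rightharpoonup}f,
\end{gather*}
where $f$ is a finite vector measure on $(0,T)\times\R^3$. The Maxwell equations, Ohm's law and \eqref{energy} pass to the limit, and $(E,B)\in C_tL^2_x$ by Duhamel's formula. For every divergence-free $\Phi\in C_c^\infty((0,T)\times\R^3)$,
\begin{equation}\label{fluid}
\int\Phi\cdot df=\iint\nu\Lambda^{2\alpha-s}v\cdot\Lambda^s\Phi-v\cdot\partial_t\Phi-v\otimes v:\nabla\Phi.
\end{equation}
It remains to prove the strong convergence of $B^n$, which implies $f=j\times B$.

Define
\[
e^n:=|E^n|^2+|B^n|^2,\qquad\rho_k^n:=\varphi_k*e^n,\qquad V_N^n:=\sum_{k=0}^N2^{\beta k}\rho_k^n,\qquad b^n(t):=\|j^n(t)\|_2+\|j(t)\|_2.
\]
The functions $b^n$ are bounded in $L^2(0,T)$. By \eqref{poynting},
\begin{equation}\label{rho}
|\nabla\rho_k^n|\leq C2^k\rho_k^n\qquad\text{and}\qquad|\partial_t\rho_k^n|\leq C(2^k+b^n).
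\end{equation}
By \eqref{poynting} and the Arzel\`a-Ascoli theorem, we may also assume that $e^n(t)\,dx\overset{*}{\rightharpoonup}e_t$ for every $t$. Then $V_N^n$ converges locally uniformly on $[0,T]\times\R^3$ to $V_N:=\sum_{k\leq N}2^{\beta k}\varphi_k*e_t$. As $N\to\infty$, $V_N$ increases to $V:=\cK*e_t$.

\textbf{Step 2: The defect measure.} Let $R:=\Lambda^{-1}\nabla\times$, whose symbol is $i\omega\times$ with $\omega=\xi/|\xi|$. This operator is self-adjoint, preserves real fields and satisfies $R^2=\PP$. Set
\[
Y^n:=\PP(E^n-E)+iR(B^n-B),\qquad Z^n:=({\rm Id}-\PP)(E^n-E),\qquad q^n:=j^n-j.
\]
Then $\dv Y^n=0$ and
\begin{gather}
E^n-E=\re Y^n+Z^n,\qquad B^n-B=\im RY^n,\label{decomp}\\
\partial_tY^n+i\Lambda Y^n=-\PP q^n,\qquad\partial_tZ^n=-({\rm Id}-\PP)q^n.\label{waves}
\end{gather}
For every $t$, both $Y^n(t)$ and $Z^n(t)$ tend weakly to zero in $L^2$. Also $Y^n(0)\to0$ strongly.

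We recall two facts from \cite{Gerard,Tartar}. For $\psi\in C_0(\R^3)$ and $a\in C(\Sp)$, the commutator $[\psi,a(D)]$ is compact on $L^2$. Every weakly null sequence $u^n$ in $L^2$ has a subsequence for which $\langle\psi a(D)u^n,u^n\rangle\to\int\psi a\,d\mu$ for all such $\psi$ and $a$, where $\mu$ is a finite nonnegative measure on $\R^3\times\Sp$.

For $\psi\in C_c^\infty$, the operator $i[\Lambda,\psi]-\nabla\psi\cdot D/|D|$ is compact as well. Indeed, its Fourier kernel is bounded by $C|\hat\psi(\xi-\eta)|\langle\xi-\eta\rangle^2\langle\eta\rangle^{-1}$, so it is a norm limit of Hilbert-Schmidt operators. Below we discard compact operators acting on $Y^n(t)$ or $Z^n(t)$, using dominated convergence in $t$.

\textbf{Step 2a: Construction.} For a finite sum $p=\sum_i\psi_i(t,x)a_i(\omega)$ with $\psi_i\in C_c([0,T]\times\R^3)$ and $a_i\in C^\infty(\Sp)$, let $O_p:=\sum_i\psi_ia_i(D)$. If $p$ is smooth, then \eqref{waves} gives
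\begin{equation}\label{dt}
\frac d{dt}\langle O_pY^n,Y^n\rangle=\langle(O_{\partial_tp}+i[\Lambda,O_p])Y^n,Y^n\rangle-\langle O_p\PP q^n,Y^n\rangle-\langle O_pY^n,\PP q^n\rangle.
\end{equation}
The right-hand side is bounded in $L^2(0,T)$. Extracting at rational times and using equicontinuity, we find one subsequence along which $Y^n(t)$ has an H-measure $\mu_t$ for every $t\in[0,T]$. We have $\mu_0=0$, and we put $\mu:=\mu_t\,dt$. Compactness of the commutators gives
\begin{equation}\label{Hm}
\lim_n\iint|O_pY^n|^2=\lim_n\iint|O_pRY^n|^2=\int|p|^2\,d\mu.
\end{equation}
Since $\PP$ and $R$ are contractions, it also gives $\lim\|\psi Y^n(t)\|_2^2\leq\int\psi^2\,de_t$ for real $\psi\in C_c$. Thus
\begin{equation}\label{marginal}
\mu_t(\,\cdot\times\Sp)\leq e_t.
\end{equation}

By \eqref{Hm}, $\limsup|\iint O_pY^n\otimes q^n|\leq C\|p\|_{L^2(\mu)}$. A diagonal extraction and the Riesz theorem provide $G\in L^2(\mu;\mathbb C^{3\times3})$ such that
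\[
\lim_n\iint O_pY^n\otimes q^n=\int pG\,d\mu\qquad\text{for all }p.
\]
Since $\dv Y^n=0$, we have $\omega^{\top}G=0$. Define
\begin{equation}\label{gh}
g:=-2\re\tr G,\qquad h:=\re(\omega\tr G-G\omega),\qquad\text{so that}\qquad h\cdot\omega=-\tfrac12g.
\end{equation}
For real $p$, we then have
\begin{equation}\label{g}
\int pg\,d\mu=-2\re\lim_n\iint j^n\cdot O_pY^n.
\end{equation}
Next, write $j^n\times B^n=j^n\times B+j\times(B^n-B)+\im(q^n\times RY^n)$. The identity $q\times(\omega\times Y)=\omega(q\cdot Y)-Y(q\cdot\omega)$ yields
\begin{equation}\label{f}
f=(j\times B)\,dx\,dt+\pr_\#(h\mu),\qquad\pr(t,x,\omega):=(t,x).
\end{equation}

\textbf{Step 2b: Transport along rays.} For real $p$, the operators $O_p^*-O_p$ and $[\PP,O_p]$ are compact. The limit of \eqref{dt} is therefore
\[
\int p(t)\,d\mu_t=\int_0^t\int(\partial_tp+\omega\cdot\nabla_xp+gp)\,d\mu_{t'}\,dt'.
\]
By density this holds for all compactly supported $p\in C^1$, in particular for $p=p_0(x-t\omega,\omega)$.

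We label rays by $\gamma=(y,\omega)\in\R^3\times\Sp\subset\R^6$ and put $\gamma(t):=y+t\omega$. We identify $(t,\gamma)$ with $(t,\gamma(t),\omega)$, so that $\pr(t,\gamma)=(t,\gamma(t))$. In the coordinate $\gamma$, the last identity reads $\mu_t=\int_0^tg\mu_{t'}\,dt'$. Consider the finite measure on rays
\[
m:=\int_0^T\mu_t\,dt.
\]
An $m$-null set is $\mu_t$-null for almost every $t$, and hence for every $t$ by this identity. Thus $\mu=w\,dt\otimes m$ for some $w\geq0$. We set $g=0$ where $w=0$. Then $gw\in L^1(dt\otimes m)$, and for $m$-almost every $\gamma$,
\begin{equation}\label{ode}
w(t,\gamma)=\int_0^t(gw)(t',\gamma)\,dt'\quad\text{for a.e. }t,\qquad\int_0^Tw(t,\gamma)\,dt=1.
\end{equation}
Our goal is to show that $m=0$.

\textbf{Step 2c: Nonresonant products.} Let $X=a(D)Y^n$ and $X'\in\{Y^n,RY^n,Z^n\}$. We claim that
\begin{equation}\label{nonres}
\lim_n\iint\psi\,X\otimes X'=0\qquad\text{for }\psi\in C_c((0,T)\times\R^3).
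\end{equation}
Note that there is no complex conjugation here. We may assume that $\psi$ is smooth. By \eqref{waves}, $\partial_tX'+i\iota\Lambda X'$ is bounded in $L^2_{t,x}$, with $\iota=0$ for $Z^n$ and $\iota=1$ otherwise. Integrate over $(0,T)$ the time derivative of $\int\psi(1+\Lambda)^{-1}X\otimes X'\,dx$. The operators $\psi(1+\Lambda)^{-1}$, $(1+\Lambda)^{-1}\psi$ and $[\Lambda,\psi](1+\Lambda)^{-1}$ are compact. Hence the terms containing $\partial_t\psi$ or a source tend to zero, and the remaining terms equal $-i(1+\iota)\iint\psi X\otimes X'$ up to a vanishing error. This proves \eqref{nonres}.

\textbf{Step 3: A localized energy inequality.} In this step only, we omit the index $n$ from the solution. Fix integers $l\geq0$ and $M\geq1$, and put $L:=l+M$ and $\lambda:=2^L$. The constants do not depend on $l$ or $M$.

\textbf{Step 3a: A cutoff in time.} Let $P_\lambda:=(1+\lambda^{-2}\Lambda^2)^{-1}$ and $\mathcal E(t):=\langle({\rm Id}-P_\lambda)v,v\rangle$. On the Fourier side one checks that
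\begin{equation}\label{Plambda}
\|v-P_\lambda v\|_2^2\leq\mathcal E,\qquad\|\nabla P_\lambda v\|_2^2\leq\lambda^2\mathcal E\leq\|\nabla v\|_2^2,\qquad\|P_\lambda v\|_\infty\leq C\lambda^{\frac12}\|\nabla v\|_2.
\end{equation}
The fluid equation gives
\[
\tfrac12\mathcal E'=-\langle\cD v,({\rm Id}-P_\lambda)v\rangle+\int(j\cdot E-|j|^2)\,dx-\int(j\times B-v\cdot\nabla v)\cdot P_\lambda v\,dx.
\]
Since $j\times B-v\cdot\nabla v$ is bounded in $L^2_tL^1_x$, it follows that $\int_0^T|\mathcal E'|\,dt\leq C\lambda^{1/2}$. Divide $[0,T]$ into $\lceil T\lambda^2\rceil$ equal intervals $I$. Then
\[
\sum_I\sup_I\mathcal E\leq C\lambda^2\int_0^T\mathcal E\,dt+\int_0^T|\mathcal E'|\,dt\leq C\lambda^{\frac12}.
\]
So at most $C\lambda^{7/4}$ of these intervals meet $\{\mathcal E\geq\lambda^{-5/4}\}$. The function
\[
\tau_L(t):=\min\big\{1,\lambda^2\,{\rm dist}(t,\{\mathcal E\geq\lambda^{-\frac54}\})\big\}
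\]
therefore satisfies
\begin{equation}\label{tau}
|\tau_L'|\leq\lambda^2,\qquad|\{\tau_L\neq1\}|\leq C\lambda^{-\frac14},\qquad\mathcal E\leq\lambda^{-\frac54}\ \text{ on }\{\tau_L>0\}.
\end{equation}

\textbf{Step 3b: The inequality.} Let $\chi$ be continuous on $[0,T]\times\R^3$ with $\chi(0,\cdot)=0$. Assume that, for some $C_0,A>0$,
\begin{equation}\label{chi}
0\leq\chi\leq\tau_L,\qquad|\nabla\chi|\leq C_02^l,\qquad|\partial_t\chi|\leq C_0\lambda(\lambda+b),\qquad\rho_l\leq A2^{-\beta l}\ \text{ on }\{\chi>0\}.
\end{equation}
Let $d_k:=\iint|\cD^{1/2}\Delta_kv|^2$, so that $\sum_kd_k\leq C$. We claim that
\begin{equation}\label{LEI}
\iint\chi|j|^2\leq\iint\chi|E+S_Lv\times B|^2+C\Big(A^{\frac12}2^{-\frac M2}+\sum_{k>L}2^{l-k}d_k+\lambda^{1-s}+\lambda^{-\frac18}\Big),
\end{equation}
where $C$ depends on $C_0$ but not on $A$.

For $k>L$, put $v_k:=\Delta_kv$ and $r_k:=[\PP\Delta_k,\chi]v_k$. Let $v^h:=v-S_Lv$ and $r:=\sum_{k>L}r_k$. Then
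\[
\sum_{k>L}\PP\Delta_k(\chi v_k)=\chi v^h+r,
\]
and the series converge in $L^2_tL^\infty_x$ because $v\in L^2_tH^2_x$. Apply $\PP\Delta_k$ to the fluid equation, multiply by $\chi v_k$, integrate and sum. Dropping the nonnegative terms at time $T$, we find
\begin{equation}\label{I}
-\iint\chi(j\times B)\cdot v^h\leq I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&:=\frac12\sum_{k>L}\iint|\partial_t\chi||v_k|^2,&I_2&:=-\sum_{k>L}\iint\chi v_k\cdot\cD v_k,\\
I_3&:=\iint(j\times B)\cdot r,&I_4&:=-\iint(v\cdot\nabla v)\cdot(\chi v^h+r).
\end{align*}
By Ohm's law,
\begin{equation}\label{ohm}
-(j\times B)\cdot v^h=j\cdot(j-E-S_Lv\times B)\geq\tfrac12|j|^2-\tfrac12|E+S_Lv\times B|^2.
\end{equation}

The sum $\sum_{k>L}\|v_k\|_2^2$ is bounded both by $C\lambda^{-2s}\|v\|_{H^s}^2$ and by $C\lambda^{-s}\|v\|_{H^s}$. Hence $I_1\leq C\lambda^{1-s}$.

For $I_2$, let $\mathcal A_k$ have the symbol $\cD(\xi)^{1/2}\tilde\psi(2^{-k}\xi)$, where $\tilde\psi\in C_c^\infty(\R^3\setminus\{0\})$ is real, radial and equal to one on $\frac12\leq|\xi|\leq2$. The quotient $\cD(2^k\xi)/\cD(2^k)$ is a convex combination of $|\xi|^{2\alpha}$ and $|\xi|^4$. Estimating the first moment of the kernel of $\mathcal A_k$, we get $\|[\mathcal A_k,\chi]\|_{L^2\to L^2}\leq C2^{l-k}\cD(2^k)^{1/2}$ uniformly in $\epsilon$. Therefore
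\[
\langle\cD v_k,\chi v_k\rangle=\langle\mathcal A_kv_k,\chi\mathcal A_kv_k\rangle+\langle\mathcal A_kv_k,[\mathcal A_k,\chi]v_k\rangle\geq-C2^{l-k}\|\cD^{\frac12}v_k\|_2^2,
\]
and $I_2\leq C\sum_{k>L}2^{l-k}d_k$.

For $I_3$, fix $t$ and let $S:=\{\chi(t,\cdot)>0\}$. The kernel of $\PP\Delta_k$ is a dilate of a Schwartz function, so
\begin{equation}\label{rk}
|r_k(x)|\leq C2^{l-k}\int2^{3k}\varphi_k(x-y)\one_{\{x\in S\text{ or }y\in S\}}|v_k(y)|\,dy.
\end{equation}
Lemma \ref{lem:trace}-(iii) and the identity $\frac32-s=\frac\beta2$ give
\[
\big\||r_k||B|\big\|_2\leq C2^{l-k}(A2^{-\beta l}2^{3k})^{\frac12}\|v_k\|_2\leq CA^{\frac12}2^{(l-k)(1-\frac\beta2)}\|v\|_{H^s}.
\]
Summing over $k>l+M$, we obtain $|I_3|\leq CA^{1/2}2^{-M/2}$.

For $I_4$, we use $\int\chi(v\cdot\nabla v^h)\cdot v^h\,dx=-\frac12\int(v\cdot\nabla\chi)|v^h|^2\,dx$. It gives
\[
|I_4|\leq C\int_{\{\tau_L>0\}}\int|v|\,\mathcal Q\,dx\,dt,\qquad\mathcal Q:=|\nabla S_Lv||v^h|+\lambda|v^h|^2+|\nabla v||r|.
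\]
The Bernstein and Sobolev inequalities, together with \eqref{rk}, yield
\begin{gather*}
\|v^h\|_p\leq C\lambda^{\frac12-\frac3p}\|\nabla v\|_2\quad(2\leq p\leq6),\qquad\|r\|_3\leq C\lambda^{-\frac12}\|\nabla v\|_2,\\
\|\nabla S_Lv\|_3+\|r\|_\infty\leq C\lambda^{\frac12}\|\nabla v\|_2.
\end{gather*}
Hence $\|\mathcal Q\|_2\leq C\lambda^{1/2}\|\nabla v\|_2^2$ and $\|\mathcal Q\|_{6/5}\leq C\lambda^{-1/2}\|\nabla v\|_2^2$. By \eqref{Plambda},
\[
\int|v|\mathcal Q\,dx\leq\|v-P_\lambda v\|_2\|\mathcal Q\|_2+\|P_\lambda v\|_6\|\mathcal Q\|_{6/5}\leq C(\lambda\mathcal E)^{\frac12}\|\nabla v\|_2^2.
\]
Now \eqref{tau} gives $|I_4|\leq C\lambda^{-1/8}$. Inserting the four bounds and \eqref{ohm} into \eqref{I} proves \eqref{LEI}.

\textbf{Step 4: The growth rate.} We prove that
\begin{equation}\label{rate}
|g(t,x,\omega)|\leq C(1+v^*(t,x))\qquad\mu\text{-a.e. on }\{V<\infty\}.
\end{equation}
Fix $\delta>0$, $K\geq1$ and $\phi\in C_c^\infty((0,T)\times\R^3;[0,1])$. Fix also $\mathbf n\in\Sp$, $0<c_2<c_1<1$ and $a,\tilde a\in C^\infty(\Sp;[0,1])$ such that
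\[
{\rm supp}\,a\subset\{\omega\cdot\mathbf n\geq c_1\}\qquad\text{and}\qquad\tilde a=1\ \text{ on }\{\omega\cdot\mathbf n\geq c_2\}.
\]
We use three large integers $M$, $N_0$ and $N>N_0$. In this step, $o(1)$ denotes any quantity with
\[
\limsup_{M\to\infty}\ \limsup_{N_0\to\infty}\ \limsup_{N\to\infty}\ \limsup_{n\to\infty}|o(1)|=0.
\]
We omit the index $n$ from newly defined objects. Put
\[
X:=a(D)Y^n,\qquad\tilde X:=\tilde a(D)Y^n,\qquad U:=S_{N_0}v,\qquad J:=E^n+U\times B^n.
\]
The field $U$ is bounded, continuous and independent of $n$ and $N$. In view of \eqref{g}, we have to estimate a weighted integral of $j^n\cdot X$.

\textbf{Step 4a: The stopping time.} Choose $\beta<\beta_1<\beta_2<1$, and let $\eta_l:=\varphi_l*|X|^2$. The bounds \eqref{rho} hold for $\eta_l$ as well. For the time derivative, this follows from \eqref{waves} and
\[
\|[\Lambda,\varphi_l(x-\cdot)]\|_{L^2\to L^2}\leq C\int|\xi||\hat\varphi_l(\xi)|\,d\xi\leq C2^l.
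\]
For $l\geq N$, define
\begin{align*}
\zeta&:=\Theta(V_N^n/K),&\theta_l&:=1-\Theta(2^{\beta_1l}\rho_l^n),\\
\Pi_l&:=\prod_{N\leq k<l}(1-\theta_k),&\vartheta_l&:=\tau_{l+M}\big(1-\Theta(2^{\beta_2l}\eta_l)\big),
\end{align*}
with $\Pi_N=1$ and $\Pi_\infty:=\lim_l\Pi_l$. The product $\theta_l\Pi_l$ selects the first scale at which the electromagnetic energy is concentrated. The factor $\vartheta_l$ requires that $X$ is concentrated there too. Since $\Pi_\infty+\sum_l\theta_l\Pi_l=1$, we have
\begin{equation}\label{partition}
\phi\zeta=\Xi+\chi_\infty+\chi_*,
\end{equation}
where
\[
\chi_l:=\phi\zeta\theta_l\Pi_l\vartheta_l,\qquad\Xi:=\sum_{N\leq l<\infty}\chi_l,\qquad\chi_\infty:=\phi\zeta\Pi_\infty,\qquad\chi_*:=\phi\zeta\sum_{l\geq N}\theta_l\Pi_l(1-\vartheta_l).
\]

By \eqref{rho}, $|\nabla\theta_k|\leq C2^k$ and $|\partial_t\theta_k|\leq C2^k(2^k+b^n)$. The same bounds hold for $\Theta(2^{\beta_2k}\eta_k)$, and for $\zeta$ with $k=N$. Moreover, $\rho_N^n\leq2K2^{-\beta N}$ on $\{\zeta>0\}$, and for $l>N$ we have $\rho_l^n\leq\rho_{l-1}^n\leq4\cdot2^{-\beta_1l}$ on $\{\Pi_l>0\}$. Thus each $\chi_l$, $N\leq l<\infty$, satisfies \eqref{chi} with $C_0$ independent of $n,l,N,N_0,M$, and with $A$ equal to
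\begin{equation}\label{Al}
A_N:=2K,\qquad A_l:=4\cdot2^{-(\beta_1-\beta)l}\quad(l>N).
\end{equation}

\textbf{Step 4b: The velocity up to the stopping scale.} Let $\Omega_k:=\{\rho_k^n\leq2^{M+2}2^{-\beta_1k}\}$ and
\[
\Upsilon:=\Big(|S_{N+M}v^n-U|+\sum_{k>N+M}\one_{\Omega_k}|\Delta_k^2v^n|\Big)|B^n|.
\]
Recall that $\rho_k^n$ decreases with $k$. Hence, for $N<l\leq\infty$, the set $\{\Pi_l>0\}$ is contained in $\Omega_k$ whenever $N\leq k\leq l+M$. It follows that
\begin{equation}\label{ambient}
|E^n+S_{l+M}v^n\times B^n-J|\leq\Upsilon\ \text{ on }\{\chi_l>0\},\qquad|j^n-J|\leq\Upsilon\ \text{ on }\{\chi_\infty>0\}.
\end{equation}
We claim that
\begin{equation}\label{Ups}
\iint\phi\zeta\Upsilon^2=o(1).
\end{equation}
By Lemma \ref{lem:trace}-(iii) with $l=k$,
\[
\big\|\one_{\Omega_k}|\Delta_k^2v^n||B^n|\big\|_2\leq C_M2^{-(\beta_1-\beta)k/2}\|v^n\|_{H^s},
\]
so the sum over $k$ is negligible as $N\to\infty$. Next,
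\[
S_{N+M}v^n-U=S_{N+M}(v^n-v)+S_{N+M}(v-U).
\]
The first term tends to zero locally uniformly as $n\to\infty$. For the second, Lemma \ref{lem:trace}-(i) gives
\[
\iint\zeta|S_{N+M}(v-U)|^2e^n\leq C_MK\|v-S_{N_0}v\|_{L^2_tH^s_x}^2,
\]
which tends to zero as $N_0\to\infty$. This proves \eqref{Ups}.

Now sum \eqref{LEI} over the weights $\chi_l$. By \eqref{Al}, $\sum_lA_l^{1/2}\leq CK^{1/2}$. Also $\sum_l\sum_{k>l+M}2^{l-k}d_k\leq C2^{-M}$, and the last two errors in \eqref{LEI} form geometric series. The total error is therefore $o(1)$. With \eqref{ambient} and \eqref{Ups}, we get $\iint\Xi|j^n|^2\leq2\iint\Xi|J|^2+o(1)$, and then
\begin{equation}\label{jJ}
\iint(\Xi+\chi_\infty)|j^n-J|^2\leq6\iint\Xi|J|^2+o(1).
\end{equation}

\textbf{Step 4c: Separation of directions.} First we show that $X$ is negligible for the weight $\chi_*$. At a fixed time, \eqref{cubes} shows that $\{\theta_l>0\}$ meets at most $C2^{\beta_1l}$ dyadic cubes of side $2^{-l}$. If such a cube $Q$ contains a point where $\Theta(2^{\beta_2l}\eta_l)>0$, then $\int_Q|X|^2\,dx\leq C2^{-\beta_2l}$. Since $1-\vartheta_l\leq(1-\tau_{l+M})+\Theta(2^{\beta_2l}\eta_l)$, we deduce from \eqref{tau} that
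\[
\iint\chi_*|X|^2\leq C\sum_{l\geq N}\big(2^{-\frac l4}+2^{-(\beta_2-\beta_1)l}\big).
\]
For fixed $N_0$, the field $j^n-J$ is bounded in $L^2_{t,x}$. Hence
\begin{equation}\label{star}
\iint\chi_*|j^n-J||X|=o(1).
\end{equation}

Next we show that the other directions are negligible for the weight $\Xi$. By construction, $\Xi\leq1$ and $\Xi\leq\sum_{l\geq N}2^{\beta_2l}\eta_l$. For $X'\in\{Y^n-\tilde X,\ R(Y^n-\tilde X),\ Z^n\}$, Lemma \ref{lem:bil} and \eqref{waves} give
\[
\iint\Xi|X'|^2\leq C\sum_{l\geq N}2^{(\beta_2-1)l}.
\]
Also $\iint\Xi\leq C2^{(\beta_2-3)N}$, so $\iint\Xi(|E|^2+|B|^2)\to0$ as $N\to\infty$, uniformly in $n$. Using \eqref{decomp} and the boundedness of $U$, we conclude that
\begin{equation}\label{XiJ}
\iint\Xi|J|^2\leq8\mathcal I+o(1),\qquad\mathcal I:=\iint\phi\zeta(1+|U|^2)\big(|\tilde X|^2+|R\tilde X|^2\big).
\end{equation}

\textbf{Step 4d: Passing to the limit.} From here to the end of Step 4, $C$ is an absolute constant. Combining \eqref{partition} and \eqref{jJ}--\eqref{XiJ} with Young's inequality gives
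\begin{equation}\label{main1}
\Big|\iint\phi\zeta(j^n-J)\cdot X\Big|\leq\delta\iint\phi\zeta|X|^2+\frac C\delta\mathcal I+o(1).
\end{equation}
By \eqref{decomp},
\[
J=(E+U\times B)+\Big(Z^n+\frac12Y^n-\frac i2U\times RY^n\Big)+\frac12\Big(\overline{Y^n}+iU\times\overline{RY^n}\Big).
\]
As $n\to\infty$, $\phi\zeta$ converges uniformly to $\phi\Theta(V_N/K)$. In $\iint\phi\zeta J\cdot X$, the first bracket disappears in this limit because $X\rightharpoonup0$. The second disappears by \eqref{nonres}. In the third we may replace $Y^n$ by $\tilde X$, because $X=\tilde a(D)X$ and the commutators are compact. Thus \eqref{main1} also holds with $J$ in place of $j^n-J$.

Add the two estimates, let $n\to\infty$, and use \eqref{Hm} and \eqref{g}. Then let $N\to\infty$, bound $|U|$ by $v^*$, and let $N_0$ and $M$ tend to infinity. We obtain
\begin{equation}\label{main2}
\Big|\int\phi\,a\,g\,\Theta(V/K)\,d\mu\Big|\leq C\int\phi\,\tilde a\,\Big(\delta+\frac{1+(v^*)^2}\delta\Big)\Theta(V/K)\,d\mu.
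\end{equation}
The measure $(v^*)^2\Theta(V/K)\mu$ is finite by \eqref{marginal} and Lemma \ref{lem:trace}-(ii).

Given a closed cap $\{\omega\cdot\mathbf n\geq c_0\}$ with $0<c_0<1$, we can let both $a$ and $\tilde a$ converge pointwise to its indicator. By the Vitali theorem for Radon measures \cite[Chapter 2]{Mattila}, every open subset of $\Sp$ is a countable disjoint union of such caps, up to a null set for the $\omega$-marginal of $\mu$. By regularity, \eqref{main2} therefore holds when $\phi$ and $a=\tilde a$ are indicators of Borel sets. A monotone class argument extends it from product sets to all Borel sets. Hence
\[
|g|\leq C\big(\delta+\delta^{-1}(1+(v^*)^2)\big)\qquad\mu\text{-a.e. on }\{V\leq K\}.
\]
Taking all rational $\delta>0$ and all $K\in\mathbb N$ proves \eqref{rate}.

\textbf{Step 5: Rays of finite potential.} Define
\[
\mathcal U(\gamma):=\sum_{k\geq0}2^{\beta k}m(\BB(\gamma,2^{-k})).
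\]
Fix $K$, and let $m'$ be the restriction of $m$ to $\{\mathcal U\leq K\}$. We show that $m'=0$.

For two distinct rays $\gamma=(y,\omega)$ and $\gamma'=(y',\omega')$, put $d:=|\gamma-\gamma'|$. Then
\begin{equation}\label{cross}
\int_0^T\varphi_k(\gamma(t)-\gamma'(t))\,dt\leq C\min\{1,2^{-k}/d\}.
\end{equation}
Indeed, if $|\omega-\omega'|\geq d/(2T+2)$, the integral is at most $C2^{-k}/|\omega-\omega'|$. Otherwise $|\gamma(t)-\gamma'(t)|\geq d/2$ on $[0,T]$. Since $\beta<1$, summing \eqref{cross} gives
\[
\int_0^T\cK(\gamma(t)-\gamma'(t))\,dt\leq C\Big(1+\sum_{k\geq0,\ 2^{-k}\geq d}2^{\beta k}\Big),
\]
which is trivially true for $d=0$ too. Let $m_t'$ be the image of $m'$ under $\gamma\mapsto\gamma(t)$, and let $I(t):=\int\cK*m_t'\,dm_t'$. Then
\[
\int_0^TI(t)\,dt\leq C\int(1+\mathcal U)\,dm'<\infty.
\]
By Lemma \ref{lem:trace}-(iv), $V(t,\gamma(t))<\infty$ for $dt\otimes m'$-almost every $(t,\gamma)$. By Lemma \ref{lem:trace}-(ii),
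\[
\int_0^T\int v^*(t,\gamma(t))\,dm'\,dt\leq C\int_0^T\|v(t)\|_{H^s}I(t)^{\frac12}\,dt<\infty.
\]
Since $g=0$ where $w=0$, \eqref{rate} now shows that $\int_0^T|g(t,\gamma)|\,dt<\infty$ for $m'$-almost every $\gamma$. For such a ray, the first identity in \eqref{ode} and Gronwall's inequality give $w(\cdot,\gamma)=0$, which contradicts the second identity. Hence $m'=0$.

\textbf{Step 6: Rays of infinite potential.} By Step 5 and inner regularity, $m$ is carried by a $\sigma$-compact set $\mathcal B\subset\{\mathcal U=\infty\}$.

\textbf{Step 6a: The forces do not cancel.} Since $\beta<1$, every $\gamma\in\mathcal B$ satisfies $\limsup_{r\to0}m(\BB(\gamma,r))/r=\infty$. As $m$ is finite, the $5r$-covering lemma shows that $\mathcal B$ has zero one-dimensional Hausdorff measure.

Fix $\gamma$. If $\gamma'\neq\gamma$ and $\gamma'(t)=\gamma(t)$, then $\omega'\neq\omega$ and
\[
t=-\frac{(y-y')\cdot(\omega-\omega')}{|\omega-\omega'|^2}.
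\]
This is a locally Lipschitz function of $\gamma'$ on $\{\omega'\neq\omega\}$. The times at which $\gamma$ meets another ray of $\mathcal B$ therefore form a Lebesgue null set. The set
\[
\{(t,\gamma)\in[0,T]\times\mathcal B:\ \gamma'(t)=\gamma(t)\text{ for some }\gamma'\in\mathcal B\setminus\{\gamma\}\}
\]
is $\sigma$-compact, and it is $dt\otimes m$-null by Fubini's theorem. Thus $\pr$ is injective on a $\sigma$-compact set of full $\mu$-measure, which implies $|\pr_\#(h\mu)|=\pr_\#(|h|\mu)$. This measure is carried by $\pr([0,T]\times\mathcal B)$, a Lebesgue null set. So the two terms in \eqref{f} are mutually singular, and \eqref{gh} gives
\begin{equation}\label{lower}
\pr_\#(|g|w\,dt\otimes m)\leq2|f|.
\end{equation}

\textbf{Step 6b: Conclusion.} By \eqref{f}, the time marginal of $|f|$ is absolutely continuous. In view of \eqref{fluid}, Lemma \ref{lem:force} applies and gives
\begin{equation}\label{fpot}
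\sum_{k\geq0}2^{(1+\beta)k}|f|(\BB(z,2^{-k}))<\infty\qquad\text{for }|f|\text{-a.e. }z.
\end{equation}
Suppose that $gw\neq0$ on a set of positive $dt\otimes m$-measure. By \eqref{lower} and the Lebesgue-Besicovitch differentiation theorem \cite[Chapter 2]{Mattila}, there is a Lebesgue point $(t,\gamma)\in(0,T)\times\mathcal B$ of $|g|w$, with value $2\kappa>0$, such that the sum in \eqref{fpot} is finite at $z=\pr(t,\gamma)$.

The ball $\BB((t,\gamma),r)$ contains $[t-\frac r2,t+\frac r2]\times\BB(\gamma,\frac r2)$, and $\pr$ is Lipschitz. Hence, for small $r$,
\[
\kappa\,r\,m(\BB(\gamma,r/2))\leq\int_{\BB((t,\gamma),r)}|g|w\,dt\,dm\leq2|f|(\BB(z,Cr)).
\]
Multiplying by $r^{-1-\beta}$ and summing over small dyadic $r$, we find $\mathcal U(\gamma)<\infty$. This contradicts $\gamma\in\mathcal B$.

Therefore $gw=0$ almost everywhere, and Step 2b gives $\mu_t=0$ for every $t$. For $\psi\in C_c^\infty(\R^3)$, it follows that $\|\psi RY^n(t)\|_2^2\to0$ for every $t$. These functions of $t$ are equicontinuous, by the computation \eqref{dt} applied to $RY^n$, so the convergence is uniform. By \eqref{decomp}, $B^n\to B$ in $C([0,T];L^2_{\rm loc})$. Thus $f=j\times B$, and \eqref{fluid} is the first equation of \eqref{NSM}.
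\end{proof}

\section{Proof of Theorem \ref{thm:hel}}\label{sec:hel}

In this section $c$ and $\sigma$ are arbitrary again.

\begin{proof}[Proof of Theorem \ref{thm:hel}]
We omit the index $\sigma$. Faraday's law gives $A(t)=A(0)-c\int_0^t\PP E\,dt'$. Hence $A\in C^1([0,\infty);L^2)$ and $B(t)\in\dot H^{-1}$. By the symmetry of the curl,
\[
\mathcal H(B(t))-\mathcal H(B(t'))=\int_{\R^3}(A(t)-A(t'))\cdot(B(t)+B(t'))\,dx.
\]
Since $B\in C_tL^2_x$ and $j\cdot B=\sigma cE\cdot B$ almost everywhere, we obtain
\[
\frac d{dt}\mathcal H(B)=-2c\int_{\R^3}E\cdot B\,dx=-\frac2\sigma\int_{\R^3}j\cdot B\,dx.
\]
The estimate follows from $\|B(t)\|_2\leq\|\Gamma_0\|_2$ and $\int_0^t\|j\|_2^2\,dt'\leq\frac\sigma2\|\Gamma_0\|_2^2$. Under the assumptions of the last statement, $A_0^\sigma\to A_0$ strongly and $B_0^\sigma\rightharpoonup B_0$ weakly in $L^2$. Hence $\mathcal H(B_0^\sigma)\to\mathcal H(B_0)$.
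\end{proof}

\section{Appendix}\label{sec:app}

Throughout this section, $1<s\leq\frac32$ and $\beta=3-2s$.

\subsection{Appendix A: Potentials and trace inequalities}

\begin{lemma}\label{lem:trace}
Let $e$ be a finite nonnegative measure on $\R^3$, and let $S$ be a Borel set.
\begin{enumerate}
\item[\textnormal{(i)}] If $\sum_{k\leq N}2^{\beta k}\varphi_k*e\leq K$ on $S$, then $\int_S|S_{N+M}u|^2\,de\leq C_MK\|u\|_{H^s}^2$.
\item[\textnormal{(ii)}] If $\cK*e\leq K$ on $S$, then $\int_S(u^*)^2\,de\leq CK\|u\|_{H^s}^2$. Without this assumption,
\[
\int u^*\,de\leq C\|u\|_{H^s}\Big(\int\cK*e\,de\Big)^{\frac12}.
\]
\item[\textnormal{(iii)}] Let $k\geq l$ and $H(x,y):=2^{3k}\varphi_k(x-y)\one_{\{x\in S\text{ or }y\in S\}}$. If $\varphi_l*e\leq K$ on $S$, then
\[
\int\Big(\int H(x,y)|u(y)|\,dy\Big)^2de(x)\leq CK2^{3k}\|u\|_2^2.
\]
\item[\textnormal{(iv)}] If $m$ is a finite nonnegative measure with $\int\cK*m\,dm<\infty$, then $m(\{\cK*e=\infty\})=0$.
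\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $L=N+M$. For $k\leq L$, the kernel of $\Delta_k^2S_L\langle D\rangle^{-2s}$ is bounded by $C2^{\beta k}\varphi_k$. So the kernel of $S_L^2\langle D\rangle^{-2s}$ is bounded by $C_M\sum_{k\leq N}2^{\beta k}\varphi_k$. This is the kernel of $\mathcal T\mathcal T^*$, where $\mathcal T:=S_L\langle D\rangle^{-s}$ acts from $L^2(dx)$ to $L^2(\one_Se)$. Schur's test gives $\|\mathcal T\mathcal T^*\|\leq C_MK$.

(ii) Let $G_s\geq0$ be the kernel of $\langle D\rangle^{-s}$. As in (i), $G_s*G_s=G_{2s}\leq C\cK$. We have $u^*\leq G_s*F$ everywhere, where $F:=\sup_l|S_l\langle D\rangle^su|$. The maximal theorem gives $\|F\|_2\leq C\|u\|_{H^s}$. The first claim follows from Schur's test as before. The second follows from $\int G_s*F\,de\leq\|F\|_2\|G_s*e\|_2$ and $\|G_s*e\|_2^2=\int G_{2s}*e\,de$.

(iii) Since $\int H(x,y)\,dy\leq C$, by the Cauchy-Schwarz inequality it suffices to show that $\int H(x,y)\,de(x)\leq CK2^{3k}$. For $y\in S$, this follows from $\varphi_k\leq\varphi_l$. For $y\notin S$, only $x\in S$ contributes. By \eqref{cubes}, every dyadic cube $Q$ of side $2^{-l}$ meeting $S$ has $e(Q)\leq CK$, and $\sum_Q\sup_Q\varphi_l(\cdot-y)\leq C$.

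(iv) Otherwise there are a number $K$ and a compact set $F$ with $m(F)>0$ on which $\cK*e=\infty$ and $\cK*m\leq K$. Given $x\in\R^3$, let $x'$ be a nearest point of $F$. For $y\in F$ we have $|x'-y|\leq2|x-y|$, and so $\cK(x-y)\leq16\cK(x'-y)$. Thus $\cK*(\one_Fm)\leq16K$ everywhere. By Fubini's theorem, $\int_F\cK*e\,dm\leq16Ke(\R^3)$, a contradiction.
\end{proof}

\subsection{Appendix B: A bilinear estimate}

\begin{lemma}\label{lem:bil}
Let $\mathbf n\in\Sp$, $0<c_2<c_1<1$ and $\iota\in\{0,1\}$. Suppose that $X,X'\in C([0,T];L^2)$ solve
\[
\partial_tX+i\Lambda X=F,\qquad\partial_tX'+i\iota\Lambda X'=F'.
\]
Assume that $\hat X(t)$ is supported in $\{\xi\cdot\mathbf n\geq c_1|\xi|\}$. If $\iota=1$, assume also that $\hat X'(t)$ is supported in $\{\xi\cdot\mathbf n\leq c_2|\xi|\}$. Then
\[
\iint(\varphi_l*|X|^2)|X'|^2\leq\frac{C2^{-l}}{c_1-c_2}\big(\|X(0)\|_2+\|F\|_{L^1_tL^2_x}\big)^2\big(\|X'(0)\|_2+\|F'\|_{L^1_tL^2_x}\big)^2.
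\]
\end{lemma}

\begin{proof}
The left-hand side is the square of a weighted $L^2$ norm of $X(t,y)\otimes X'(t,x)$. By Duhamel's formula and Minkowski's inequality, we may assume that $F=F'=0$. We may also assume that the functions are scalar and that $\mathbf n=(0,0,1)$. Write $x=(x_\perp,x_3)$. Since $\varphi_l(x)\leq\langle2^lx_3\rangle^{-4}$, it suffices to prove, uniformly in $z\in\R$, that
\begin{equation}\label{slab}
\int_{\R^2}\|X(t,\cdot,x_3)\|_{L^2(\R^2)}^2\|X'(t,\cdot,x_3+z)\|_{L^2(\R^2)}^2\,dx_3\,dt\leq\frac C{c_1-c_2}\|X(0)\|_2^2\|X'(0)\|_2^2.
\end{equation}
By Plancherel's theorem in $x_\perp$, the left-hand side is a constant times the integral over $(\xi_\perp,\eta_\perp)$ of the squared $L^2_{t,x_3}$ norm of
\[
\int_{\R^2}e^{ix_3(\xi_3+\eta_3)-it(|\xi|+\iota|\eta|)}e^{iz\eta_3}\hat X(0,\xi)\hat X'(0,\eta)\,d\xi_3\,d\eta_3.
\]
For fixed nonzero $\xi_\perp$ and $\eta_\perp$, the support conditions restrict $(\xi_3,\eta_3)$ to a product of intervals on which $\xi_3/|\xi|-\iota\eta_3/|\eta|\geq c_1-c_2$. On this product, $|\xi|+\iota|\eta|$ is strictly monotone along the lines $\xi_3+\eta_3={\rm const}$. So the map $(\xi_3,\eta_3)\mapsto(\xi_3+\eta_3,|\xi|+\iota|\eta|)$ is injective, and its Jacobian has modulus at least $c_1-c_2$. Changing variables and applying Plancherel's theorem in $(t,x_3)$ proves \eqref{slab}.
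\end{proof}

\subsection{Appendix C: Concentration of a force acting on the fluid}

\begin{lemma}\label{lem:force}
Let $1\leq\alpha\leq s$ and $v\in L^2(0,T;H^s)$. Let $f$ be a finite $\R^3$-valued measure on $(0,T)\times\R^3$ such that the time marginal of $|f|$ is absolutely continuous. If \eqref{fluid} holds for all divergence-free $\Phi\in C_c^\infty((0,T)\times\R^3)$, then \eqref{fpot} holds.
\end{lemma}

\begin{proof}
Extend $v$ and $f$ by zero to $\R^4$. Write $z=(t,x)$ and $f_k(z):=|f|(\BB(z,2^{-k}))$. These numbers are positive for $|f|$-almost every $z$.

\textbf{Step 1: Reduction to record scales.} Fix $b\in(1+\beta,2)$. Call $k$ a \emph{record} for $z$ if $2^{bk}f_k(z)\geq2^{bi}f_i(z)$ for all $0\leq i\leq k$. If $k'$ is the last record not exceeding $k$, then $f_k\leq2^{b(k'-k)}f_{k'}$. Since $b>1+\beta$,
\begin{equation}\label{record}
\sum_{k\geq0}2^{(1+\beta)k}f_k(z)\leq C\sum_{k\text{ record}}2^{(1+\beta)k}f_k(z).
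\end{equation}

\textbf{Step 2: A divergence-free field that detects the force.} For a dyadic number $R_0\geq1$ and $\mathbf e\in\R^3$, let
\[
\Phi_{\mathbf e}(t,x):=\tfrac12\Theta(|t|)\,\nabla\times\big(\Theta(|x|/R_0)\langle x\rangle^{-2}\,\mathbf e\times x\big).
\]
This field is smooth, divergence-free, linear in $\mathbf e$ and supported in $\BB(0,4R_0)$. If $|\mathbf e|=1$, then $|\Phi_{\mathbf e}|\leq C_1\langle x\rangle^{-2}$ with $C_1$ independent of $R_0$. A direct computation gives
\[
\Phi_{\mathbf e}\cdot\mathbf e=\Theta(|t|)\frac{1+(\mathbf e\cdot x)^2}{(1+|x|^2)^2}\qquad\text{for }|x|\leq R_0.
\]
This quantity is nonnegative, and it is at least $\frac14$ on $\BB(0,1)$. Since $b<2$, we can fix $R_0$ such that $C_1R_0^{-2}(4R_0)^b\leq\frac1{16}$.

Write $f=\mathbf e(\cdot)|f|$ with $|\mathbf e(\cdot)|=1$, and let $z$ be a Lebesgue point of $\mathbf e(\cdot)$ for $|f|$. If $k$ is a record with $2^k\geq4R_0$, then $|f|(\BB(z,4R_02^{-k}))\leq(4R_0)^bf_k(z)$. Replacing $\mathbf e(\cdot)$ by $\mathbf e(z)$ on this ball therefore causes an error $o(f_k(z))$ as $k\to\infty$ along records. Hence, for all large records $k$,
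\begin{equation}\label{detect}
\int\Phi_{\mathbf e(z)}(2^k(z'-z))\cdot df(z')\geq\tfrac18f_k(z).
\end{equation}

Insert $\Phi=\Phi_{\mathbf e}(2^k(\cdot-z))$ into the right-hand side of \eqref{fluid}. Write the viscous term as $H_k^1(z)\cdot\mathbf e$ and the sum of the other two terms as $H_k^2(z)\cdot\mathbf e$. For large $k$ this test field is supported in $(0,T)\times\R^3$. So \eqref{detect} gives $f_k\leq8(|H_k^1|+|H_k^2|)$ at all large records. By \eqref{record}, it suffices to prove for $i=1,2$ that
\begin{equation}\label{goal}
\sum_{k\geq0}2^{(1+\beta)k}\frac{|H_k^i(z)|^2}{f_k(z)}<\infty\qquad\text{for }|f|\text{-a.e. }z.
\end{equation}

\textbf{Step 3: Summation.} Let $Q$ range over the dyadic cubes of $\R^4$ with side $2^{-k-1}$. For $z\in Q$ we have $Q\subset\BB(z,2^{-k})$, and so
\begin{equation}\label{Qf}
\int_Qf_k^{-1}\,d|f|\leq1.
\end{equation}

Put $u:=\nu\Lambda^{2\alpha-s}v$. It belongs to $L^2(\R^4)$ because $0\leq2\alpha-s\leq s$. With space-time frequency $\varsigma=(\tau,\xi)$,
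\[
|\widehat{H_k^1}(\varsigma)|\leq C2^{-4k}|\xi|^s\langle2^{-k}\varsigma\rangle^{-10}|\hat u(\varsigma)|.
\]
The rescaled embedding $H^3(Q)\subset L^\infty(Q)$ gives
\[
\sum_Q\sup_Q|H_k^1|^2\leq C2^{4k}\int\langle2^{-k}\varsigma\rangle^6|\widehat{H_k^1}|^2\,d\varsigma.
\]
Using \eqref{Qf} and $1+\beta=4-2s$, we obtain
\[
\sum_k2^{(1+\beta)k}\int\frac{|H_k^1|^2}{f_k}\,d|f|\leq C\int\sum_k(2^{-k}|\xi|)^{2s}\langle2^{-k}\xi\rangle^{-14}|\hat u|^2\,d\varsigma\leq C\|u\|_{L^2(\R^4)}^2.
\]
This proves \eqref{goal} for $i=1$.

For $i=2$, let $F:=|v|+|v|^2$ and $\ell(t):=\|F(t)\|_2$. Since $H^1\subset L^4$, we have $\ell\in L^1(\R)$ and $F^2/\ell\in L^1(\R^4)$, with the convention $0/0=0$. Let $\mathcal M\ell$ be the Hardy-Littlewood maximal function of $\ell$. The Cauchy-Schwarz inequality gives
\[
|H_k^2(z)|^2\leq C2^{2k}\Big(\int_{\BB(z,4R_02^{-k})}F\,dz'\Big)^2\leq C2^{-2k}\mathcal M\ell(t)\int_{\BB(z,4R_02^{-k})}\frac{F^2}\ell\,dz'.
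\]
By \eqref{Qf} and the bounded overlap of the enlarged cubes, for every $K$,
\[
\int_{\{\mathcal M\ell\leq K\}}\frac{|H_k^2|^2}{f_k}\,d|f|\leq CK2^{-2k}\|\ell\|_{L^1(\R)}.
\]
This is summable against $2^{(1+\beta)k}$ because $\beta<1$. Finally, $\mathcal M\ell$ is finite for almost every $t$, and hence $|f|$-almost everywhere. This proves \eqref{goal} for $i=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{AG} D. Ars\'enio and I. Gallagher, Solutions of Navier-Stokes-Maxwell systems in large energy spaces, \emph{Trans. Amer. Math. Soc.} 373 (2020), 3853--3884.

\bibitem{AHH} D. Ars\'enio, Z. Hassainia and H. Houamed, Axisymmetric incompressible viscous plasmas: global well-posedness and asymptotics, arXiv:2309.12060.

\bibitem{ASR} D. Ars\'enio and L. Saint-Raymond, \emph{From the Vlasov-Maxwell-Boltzmann System to Incompressible Viscous Electro-magneto-hydrodynamics}, Vol. 1, European Mathematical Society, 2019.

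\bibitem{BDS} D. Breit, L. Diening and S. Schwarzacher, Solenoidal Lipschitz truncation for parabolic PDEs, \emph{Math. Models Methods Appl. Sci.} 23 (2013), 2671--2700.

\bibitem{Gerard} P. G\'erard, Microlocal defect measures, \emph{Comm. Partial Differential Equations} 16 (1991), 1761--1794.

\bibitem{GIM} P. Germain, S. Ibrahim and N. Masmoudi, Well-posedness of the Navier-Stokes-Maxwell equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144 (2014), 71--86.

\bibitem{GR} M. Grun-Rehomme, Caract\'erisation du sous-diff\'erentiel d'int\'egrandes convexes dans les espaces de Sobolev, \emph{J. Math. Pures Appl.} 56 (1977), 149--156.

\bibitem{HIS} H. Houamed, S. Ibrahim and B. Said-Houari, Optimal time-decay of global solutions to the Navier-Stokes-Maxwell system, arXiv:2609.15095.

\bibitem{IK} S. Ibrahim and S. Keraani, Global small solutions for the Navier-Stokes-Maxwell system, \emph{SIAM J. Math. Anal.} 43 (2011), 2275--2295.

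\bibitem{KLN1} K. Kang, J. Lee and D. D. Nguyen, Well-posedness, magnetic helicity conservation, inviscid limit and asymptotic stability for the generalized Navier-Stokes-Maxwell equations, arXiv:2401.14839.

\bibitem{KLN2} K. Kang, J. Lee and D. D. Nguyen, Well-posedness, magnetic helicity conservation, inviscid limit and asymptotic stability for the generalized Navier-Stokes-Maxwell equations with the Hall effect, arXiv:2409.07802.

\bibitem{Kaufman} R. Kaufman, On Hausdorff dimension of projections, \emph{Mathematika} 15 (1968), 153--155.

\bibitem{KM} S. Klainerman and M. Machedon, Space-time estimates for null forms and the local existence theorem, \emph{Comm. Pure Appl. Math.} 46 (1993), 1221--1268.

\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Masmoudi} N. Masmoudi, Global well posedness for the Maxwell-Navier-Stokes system in 2D, \emph{J. Math. Pures Appl.} 93 (2010), 559--571.

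\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Tartar} L. Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 193--230.

\bibitem{Yu1} C. Yu, Global finite-energy weak solutions to the Navier-Stokes-Maxwell in 1D, arXiv:2609.24960.

\bibitem{Yu2} C. Yu, Spectral compactness and critical Lorentz defects for Maxwell-Ohm evolution with prescribed velocity, arXiv:2609.24962.

\end{thebibliography}

\end{document}
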